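\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title{\bf Taub-NUT-AdS Spaces with a Prescribed Boundary, and the Resolution of Their Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Euclidean solutions of the vacuum Einstein equations with negative cosmological constant whose boundary is a circle bundle over a product of Einstein-K\"ahler manifolds, with the size of every factor prescribed independently. When the associated line bundle has positive canonical class, every such boundary is filled by a smooth bolt. For $T^{1,1}$, $Q^{1,1,1}$ and their relatives, every such boundary with a unique smallest factor is filled smoothly by a small resolution. The singular Taub-NUT-adS spaces of Awad and Chamblin with these boundaries are limits of smooth solutions, for every NUT charge. In six, eight and ten dimensions and for small NUT charge, the small resolution fills exactly the same boundary.
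\end{abstract}

\section{Introduction: NUTs and bolts with a prescribed boundary}

The Hopf bundle over $\CP^k$ has one squashing parameter, and each of the squashed spheres bounds a smooth Taub-NUT-adS space. A circle bundle over a product has one squashing parameter for each factor. We ask which of these boundaries have an Einstein interior, and when that interior is smooth.

Let $(\B_i,g_i,\omega_i)$ be compact Einstein-K\"ahler manifolds of real dimensions $d_i=2k_i\ge2$, with ${\rm Ric}(g_i)=\mu_ig_i$. Let $P$ be a circle bundle over their product $\B$, with a connection $\theta$ of period $2\pi$ and $d\theta=\sum\omega_i$. Any curvature $\sum q_i\omega_i$ with all $q_i\neq0$ takes this form after rescaling the $g_i$ and, if necessary, reversing complex structures. Put $k=\sum k_i$, $d=2k$ and $N=2k+1$, and set the adS radius to one. The boundary metrics are
\begin{equation}\label{bdy}
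\hat g_a=\theta^2+\sum a_i^2g_i ,\qquad a_i>0,
\end{equation}
and the bulk metrics are
\begin{equation}\label{bulk}
g=dt^2+f(t)^2\theta^2+\sum h_i(t)^2g_i,\qquad {\rm Ric}(g)=-Ng .
\end{equation}
We say that $g$ \emph{fills} $\hat g_a$ if it is defined for all $t>0$ and, with $s=e^{-t}$, the metric $s^2g$ has a $C^2$ extension to $s=0$ which induces a positive multiple of $\hat g_a$.

The space can close off at $t=0$ in several ways. In a \emph{bolt} only the circle shrinks. In a \emph{NUT} all of $P$ shrinks. In a \emph{partial NUT} the circle and one factor $\B_0$ shrink, and the transverse geometry at $t=0$ is the Calabi-Yau cone over $P|_{\B_0}$. A partial NUT is a smooth metric on a $\mathbb C^{k_0+1}$ bundle over the other factors when
\begin{equation}\label{hopf}
\B_0=\CP^{k_0},\qquad \mu_0=k_0+1,
\end{equation}
that is, when $P|_{\B_0}$ is the Hopf bundle.

Following \cite{BB,PP}, Awad and Chamblin \cite{AC} studied the case in which all $\mu_i$ equal one value $\mu>0$ and all $h_i$ coincide. Their NUT of charge $n$ has $a_i^2=1/(4\mu n^2)$, and their coordinate $\tau$ has period $4\pi\mu n$. (The periods quoted in \cite{AC} correspond to $\mu=k+1$, which a product base does not allow; see \cite{MS}.) This NUT is singular unless $\B=\CP^k$, and they asked whether the singularity can be resolved.

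The closest work on these bundles is that of Wang and Wang \cite{WW}, Mann and Stelea \cite{MS} and Chen \cite{Chen}. It gives explicit bolts and partial NUTs with unequal $h_i$. Those solutions obey extra algebraic constraints and form one-parameter families, so their boundaries lie on curves in the space of metrics (\ref{bdy}). Families with more parameters are known for Einstein metrics on trivial bundles \cite{Bohm2} and for Ricci solitons on line bundles \cite{Wink}, but they are built from data at $t=0$. The boundary value problem is solved for Berger spheres \cite{Mat}. Here we solve it for products.

\begin{theorem}\label{T1}
Suppose that $\mu_i<1$ for every $i$. Then every $\hat g_a$ is filled by a smooth bolt on the complex line bundle associated with $P$.
\end{theorem}

The $\mu_i$ may have either sign. The hypothesis says that the canonical class $\sum(1-\mu_i)[\omega_i]/2\pi$ of the total space is positive. The next two theorems concern the bundles of \cite{AC}.

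\begin{theorem}\label{T2}
Let $\B=\B_0\times\dots\times\B_m$, $m\ge1$, with all $\mu_i=\mu>0$. If $a_0<a_i$ for all $i\ge1$, then $\hat g_a$ is filled by a partial NUT in which $\B_0$ shrinks. It is smooth if (\ref{hopf}) holds.
\end{theorem}

If several factors share the smallest $a_i$, we merge them into $\B_0$. If all do, we have the NUT of \cite{AC}. So on these bundles every $\hat g_a$ is filled by letting its smallest factors shrink.

\begin{theorem}\label{T3}
Let $\B=\B_0\times\B_1$ with $\mu_0=\mu_1>0$, where $\B_1$ may itself be a product.

(i) For every $n>0$, the NUT of charge $n$ is a limit of partial NUTs. They converge smoothly on compact subsets of $\{t>0\}$, and they fill boundary metrics which converge to that of the NUT.

(ii) If $k\le4$, there is $n_*>0$ such that for $n<n_*$ the boundary metric of the NUT is itself filled by a partial NUT.

All these partial NUTs are smooth if (\ref{hopf}) holds.
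\end{theorem}

Theorem \ref{T3} answers the question of \cite{AC} for these bases. Part (i) may be compared with the desingularization of Einstein orbifolds by Biquard \cite{Biq} and by Morteza and Viaclovsky \cite{MV}, where a curvature obstruction must vanish. Here there is no condition on $n$. The bound in (ii) comes from the instability of low dimensional cones exploited by B\"ohm \cite{Bohm1}, which also appears in the Hawking-Page transitions of \cite{AUW}.

\section{The General Form of the Solutions}

\subsection{The field equations}

A dot denotes $d/dt$. Define
\begin{gather*}
L=\dot f/f,\quad L_i=\dot h_i/h_i,\quad V=f\prod h_i^{d_i},\quad H=\dot V/V,\quad |L|^2=L^2+\sum d_iL_i^2,\\
y_i=f/(2h_i^2),\quad Y=\sum d_iy_i^2,\quad S=\sum d_i\mu_i/h_i^2,\quad \Delta\phi=V^{-1}(V\dot\phi)\dot{}\;.
\end{gather*}
The Einstein equations \cite{WW} are
\begin{gather}
\Delta\ln f=N+Y,\qquad \Delta\ln h_i=N+\mu_i/h_i^2-2y_i^2,\label{ev}\\
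\mathcal C:=H^2-|L|^2-N(N-1)-S+Y=0 .\label{con}
\end{gather}
They imply $\dot H=N-|L|^2$.

As in \cite{WW}, we also use $x=\int_0^tf\,dt$. A prime denotes $d/dx$. Put
\begin{gather*}
\alpha=f^2,\quad\beta_i=h_i^2,\quad v=\prod h_i^{d_i},\quad K=(\alpha v)'/v=f(H+L),\\
A_i=\frac{\beta_i'^2-1}{4\beta_i},\qquad e_i=\frac{h_i''}{h_i}+\frac1{4\beta_i^2}.
\end{gather*}
Then $A_i'=\beta_i'e_i$ and $\beta_i''=2A_i+2\beta_ie_i$, and the Einstein equations give
\begin{gather}
\alpha\beta_i''+K\beta_i'-4\alpha A_i=2N\beta_i+2\mu_i,\qquad K'=2N-\alpha\sum d_jA_j/\beta_j,\label{xeq}\\
\sum d_ie_i=0.\label{ray}
\end{gather}
The explicit solutions mentioned above have every $e_i=0$. We do not impose this.

With a single factor, (\ref{ray}) makes $A_0=A$ constant. If $\alpha$ and $\beta$ vanish at $x=0$, then (\ref{xeq}) integrates to
\begin{equation}\label{nut}
\beta=x+Ax^2,\qquad \alpha=\frac{\beta'}{\beta^k}\int_0^x\frac{(2N\beta+2\mu)\beta^k}{\beta'^2}\,dx .
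\end{equation}
For $A=a^2=1/(4\mu n^2)$ this is the NUT of \cite{AC}, with $x=2\mu n(r-n)$ in their coordinate $r$.

\subsection{Closing off the space}\label{local}

For a bolt we set $k_0=0$, $\mu_0=1$ and omit $\beta_0$. For a partial NUT we always take all $\mu_i=\mu>0$. Write
\[
\alpha=x\hat\alpha,\qquad K=2\mu_0+x\kappa,\qquad\beta_0=x+x^2\sigma,\qquad\beta_0'=1+xw,
\]
and $p_i=\beta_i'$ for $i\ge1$. Then (\ref{xeq}) and the definition of $K$ form an analytic system $xU'=F(x,U)$. Up to terms $O(x)$ it reads
\begin{align*}
x\hat\alpha'&=2\mu_0-(k_0+1)\hat\alpha, & x\kappa'&=2N-\kappa-k_0\hat\alpha w,\\
x\sigma'&=w-2\sigma, & \hat\alpha\,xw'&=2N-\kappa-(2\mu_0-\hat\alpha)w,\\
x\beta_i'&=0, & \hat\alpha\,xp_i'&=2N\beta_i+2\mu_i-2\mu_0p_i .
\end{align*}
The right sides vanish at
\[
\hat\alpha=\frac{2\mu_0}{k_0+1},\quad w=2\sigma=2A,\quad\kappa=2N-k_0\hat\alpha w,\quad\beta_i=b_i^2,\quad p_i=\frac{Nb_i^2+\mu_i}{\mu_0}.
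\]
The eigenvalues of $\partial_UF$ there lie in $\{0,-2,-(k_0+1)\}$. None is a positive integer, so the Briot-Bouquet theorem gives a unique analytic solution, depending analytically on the parameters. The parameters are the radii $b_i>0$ and, for a partial NUT, the number $A=A_0(0)\in\mathbb R$.

These solutions are Einstein. The first equation in (\ref{xeq}) is the equation for $h_i$. Let $\mathcal D=\Delta\ln f-N-Y$. The second equation in (\ref{xeq}) says $\mathcal C=2\mathcal D$, and differentiation gives $\dot{\mathcal C}=-2H\mathcal C+2(H-L)\mathcal D$. Hence $fV\mathcal C$ is constant, and it tends to zero at $t=0$.

Since $x$ is analytic in $t^2$, the functions $f/t$, $h_0/t$ and $h_i$ $(i\geq1)$ are even in $t$. Moreover $\dot f(0)=\mu_0/(k_0+1)$ and $\dot h_0(0)^2=\mu_0/(2k_0+2)$. These values give the Calabi-Yau cone. For bolts, and under (\ref{hopf}), these are the standard conditions for a smooth metric \cite{WW}.

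Measuring lengths in units of $\lambda$ replaces $N$ in (\ref{ev}), (\ref{xeq}) and (\ref{nut}) by $\nu=\lambda^2N$. It replaces $b_i$ by $b_i/\lambda$ and $A$ by $\lambda^2A$. With $\beta_i/b_i^2$ as unknowns, the system is analytic in $\nu$ and in the $b_i^{-2}$, including the value zero. When $\nu=b_i^{-2}=0$, the $i$th factor is constant and drops out. This justifies the Ricci flat limits below.

\subsection{Expanding solutions}

We call a solution \emph{expanding up to $T'$} if all $L_i>0$ on $(0,T')$. Put
\[
r_i=h_i/f,\qquad u_i=h_i'=L_ir_i,\qquad I[\phi](t)=\frac1{V(t)}\int_0^tV\phi .
\]
Then (\ref{ev}) integrates to
\begin{equation}\label{int}
L=c_0/V+I[N+Y],\qquad L_i=I[N+\mu_i/h_i^2-2y_i^2],
\end{equation}
where $c_0=\prod b_i^{d_i}$ for a bolt and $c_0=0$ for a partial NUT. In particular $f$ always increases. The positive constants $c$, $C$ and $\gamma\le1$ may change from line to line. They never depend on $A$, the $b_i$ or $T'$.

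\begin{lemma}\label{basic}
While a solution is expanding, the following hold.

(a) $\sqrt N\le H\le N\coth t$, and $c\min(t,1)\le I[1]\le\min(t,1)$.

(b) $Y\le N(N-1)+S$.

(c) $(r_i^2)\dot{}\le Ct/f^2$.

(d) For $t\le1$ we have $h_i\le C(b_i+t)$, where $b_0=0$, and $f\le C$.

(e) For a partial NUT and $s\le t\le1$ we have $h_i\ge ct$, $f\le Ct$ and $V(s)/V(t)\le Cs^2/t^2$.
\end{lemma}

\begin{proof}
We have $H^2/N\le|L|^2\le H^2$. This gives (b). It also gives $N-H^2\le\dot H\le N-H^2/N$, and (a) follows because $H(0^+)=\infty$.

Since $V/h_i^2$ increases, $I[h_i^{-2}]\le t/h_i^2$. So (\ref{int}) gives $L_i-L\le|\mu_i|t/h_i^2$, which is (c). It also gives $(h_i^2)\dot{}\le2Nth_i^2+2|\mu_i|t$, which bounds $h_i$. By (b), $f\le C(h_{\min}+h_{\min}^2)$. This bounds $f$ as claimed, except for a bolt with all $b_i\ge1$. In that case $Y\le C$, and (\ref{int}) gives $\dot f\le1+Cf$.

For a partial NUT, $\Delta\ln(fV)=N(N+1)+S$. Hence $2N\coth t\ge H+L\ge\mu d_iI[1]/h_i^2$, and $h_i\ge ct$. The last bound holds because $V/h_0^2$ increases and $ct\le h_0\le Ct$.
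\end{proof}

By (a), an expanding solution cannot blow up in finite time, and $L\ge c$ for $t\ge1$. Also $V(s)/V(t)\le e^{-\sqrt N(t-s)}$ for $s\le t$. So if $\Delta\phi\ge-Ce^{-\gamma t}$ for $t\ge1$ and $\dot\phi(1)\ge-C$, then $\dot\phi\ge-Ce^{-\gamma t}$. We use this repeatedly.

\begin{lemma}\label{far}
Let a solution be expanding up to $T'\ge1$, with $h_i(\frac12)\ge c_1>0$ for all $i$. The constants below may depend on $c_1$.

(a) If $f(1)\ge c_1$ and $u_i(T')\ge c_1$, then
\begin{equation}\label{dec}
y_i+1/h_i\le Ce^{-\gamma t}\quad\text{on }[1,T'].
\end{equation}

(b) If (\ref{dec}) holds for every $i$, then $L-1$, $L_i-1$ and $(\ln r_i)\dot{}$ are $O(e^{-\gamma t})$.

(c) Suppose (\ref{dec}) holds outside a set $J$ of factors. For $j\in J$ suppose that $\mu_j/h_j^2\ge-1$ for $t\ge\frac12$, and that $h_j(\frac12)\ge Mf(1)$. If $M$ is large, then $u_j(T')\ge cM$ for all $j\in J$.
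\end{lemma}

\begin{proof}
(a) We have $f\ge c_1e^{c(t-1)}$ and $r_i(T')\ge u_i(T')/H(T')\ge c$. By Lemma \ref{basic}(c), $r_i(t)^2\ge r_i(T')^2-C\int_t^\infty se^{-2cs}ds$. So $r_i\ge c$ beyond a fixed time, and there $y_i=1/(2r_i^2f)$ and $1/h_i=1/(r_if)$ decay exponentially. Before that time, use Lemma \ref{basic}(b).

(b) The equation
\begin{equation}\label{ratio}
\Delta\ln r_i=\mu_i/h_i^2-2y_i^2-Y
\end{equation}
gives $L_i-L=O(e^{-\gamma t})$. Then (\ref{con}) gives $L^2=1+O(e^{-\gamma t})$.

(c) Fix $\delta\in(0,1)$, and consider the largest interval $[\frac12,t_1]\subset[\frac12,T']$ on which $r_j\ge\delta M$ for all $j\in J$. It contains $[\frac12,1]$. On it $y_j=1/(2r_jh_j)\le\frac12$ if $M$ is large, so $\Delta\ln h_j\ge1$. For $t\ge1$ we obtain $L_j\ge c$, and then (\ref{dec}) for $j$, with constants independent of $\delta$ and $M$. By (\ref{ratio}), $(\ln r_j)\dot{}\ge-Ce^{-\gamma t}$. Thus $r_j\ge\delta_0M$, with $\delta_0$ independent of $\delta$ and $M$. Taking $\delta<\delta_0$ forces $t_1=T'$, and $u_j=L_jr_j\ge cM$.
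\end{proof}

\subsection{Matching to the boundary}

Fix $T\ge2$. Let $T_*\in[0,T]$ be the largest time up to which the solution is expanding and, for a partial NUT, also satisfies $h_i>h_0$ for all $i\ge1$.

\begin{lemma}\label{stop}
$T_*$ and the numbers $u_i(T_*)$ depend continuously on the parameters.
\end{lemma}

\begin{proof}
The solution continues beyond $T_*$. It suffices to show that an inequality which fails at $T_*$ is strictly reversed just afterwards. By (\ref{xeq}),
\[
(\alpha v\beta_i'/\beta_i)'=v\phi/\beta_i,\qquad \phi=2N\beta_i+2\mu_i-\alpha/\beta_i .
\]
At a first zero of $\beta_i'$, even at $x=0$, we have $\phi\le0$ and $\phi'=-\alpha'/\beta_i<0$. So $\beta_i'$ becomes negative. A bolt with $\beta_i'(0)<0$ has $T_*=0$, as do its neighbours. Finally, in a partial NUT $h_i$ and $h_0$ obey the same second order equation and are not identical, so the zeros of $h_i-h_0$ are simple.
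\end{proof}

We use Brouwer's theorem in the following form. Let $\Psi$ be a continuous vector field on a box $\prod[z_j^-,z_j^+]$. The map sending $z$ to the point of the box nearest to $z-\Psi(z)$ has a fixed point, and at that point
\begin{equation}\label{br}
\Psi_j>0\ \Rightarrow\ z_j=z_j^-,\qquad\qquad\Psi_j<0\ \Rightarrow\ z_j=z_j^+ .
\end{equation}

\begin{lemma}\label{limit}
Suppose that for all large $T$ there are parameters, in a fixed compact set, for which $T_*=T$, $u_i(T)=a_i$, $f(1)\ge c_1$ and $h_i(\frac12)\ge c_1$ for all $i$. Then any limit of these parameters as $T\to\infty$ gives a solution which fills $\hat g_a$.
\end{lemma}

\begin{proof}
The estimates of Lemma \ref{far}(a),(b) are uniform in $T$ and give $r_i(t)=a_i+O(e^{-\gamma t})$. They pass to the limit, which therefore exists for all $t$. So $e^{-t}f$ and $e^{-t}h_i$ have positive limits, with ratios $a_i$. Then $e^{2t}$ times the right side of (\ref{ratio}) converges. Since $N>2$, so does $e^{2t}(L_i-L)$. By (\ref{con}), $e^{2t}(L-1)$ and $e^{2t}(L_i-1)$ converge, and by (\ref{ev}) so do $e^{2t}\dot L$ and $e^{2t}\dot L_i$. Hence $sf$ and $sh_i$ are $C^2$ at $s=0$.
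\end{proof}

\section{Taub-bolt-adS Solutions}

In this section all $\mu_i<1$. This hypothesis prevents the bolt from being small.

\begin{lemma}\label{small}
There is $\epsilon_0>0$ such that every bolt which is expanding up to $t=1$ has $b_i\ge\epsilon_0$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise take a sequence with $\min b_i\to0$, rescale by $\min b_i$, and pass to a limit. We obtain a Ricci flat bolt $(\nu=0)$ with all $\beta_i'\ge0$ and $H\le N/t$. It therefore exists for all $t$, and hence for all $x\geq0$. Discard the factors with $b_i=\infty$. At least one factor remains.

Choose $\bar\mu\in(0,1)$ with $\bar\mu>\max\mu_i$. Initially $\beta_i'=\mu_i$ and $K=2$. While all $\beta_j'\le\bar\mu$, we have $A_j<0$, so $K\ge2$ by (\ref{xeq}). At a first point where some $\beta_i'=\bar\mu$ we would then have
\[
\alpha\beta_i''=2\mu_i-K\bar\mu+4\alpha A_i<0,
\]
which is impossible. Hence $\beta_i\le\bar\mu(x+C)$ for all $x$.

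Let $\bar h$ be the geometric mean of the remaining $h_i$, with weights $d_i$. By Cauchy-Schwarz, $\bar h''/\bar h$ is at most the weighted mean of the $h_i''/h_i$. So (\ref{ray}) gives
\[
\bar h''+\frac{\bar h}{4\bar\mu^2(x+C)^2}\le0 .
\]
Since $1/(4\bar\mu^2)>1/4$, the corresponding Euler equation oscillates. By Sturm comparison $\bar h$ has a zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let the $b_i$ range over $[\epsilon,R]$, with $\epsilon<\epsilon_0$ and $R$ large, both independent of $T$. Put $\Psi_i=u_i(T_*)-a_i$ and take a point satisfying (\ref{br}). Let $J=\{j:b_j=R\}$.

For $i\notin J$ we have $u_i(T_*)\ge a_i>0$, so only a factor in $J$ can stop the solution before $T$. For $j\in J$ we have $\beta_j'(0)>0$, and Lemma \ref{basic}(d) gives $\Delta\ln h_j\ge1$ for $t\le\min(T_*,1)$. Therefore $T_*>1$.

Lemma \ref{small} now gives $b_i\ge\epsilon_0>\epsilon$, so every $\Psi_i\le0$. By (\ref{int}) and Lemma \ref{basic}(d), $\dot f\ge\prod(b_i/h_i)^{d_i}\ge c$ on $[0,1]$. Thus $c\le f(1)\le C$.

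Apply Lemma \ref{far}(a) to the factors outside $J$, and then Lemma \ref{far}(c) with $M=R/C$. For $j\in J$ this gives $u_j(T_*)\ge cR>a_j$, contradicting $\Psi_j\le0$. So $J$ is empty, $T_*=T$ and $\Psi=0$. Lemma \ref{limit} completes the proof.
\end{proof}

The hypothesis cannot be weakened to $\mu_i\le1$. With one factor and $\mu\ge1$, constancy of $A_1$ gives
\[
a^2=\frac{(Nb^2+\mu)^2-1}{4b^2}\ge\frac{N\mu}2,
\]
so boundaries with a long fibre are missed.

\section{Partial Taub-NUT-adS Solutions}

Now all $\mu_i=\mu>0$. We first treat large $|A|$, and then small $b_i$.

\subsection{Large $|A|$}

\begin{lemma}\label{extreme}
Given $\epsilon,\delta>0$ there is $A_*$ such that the following hold whenever all $b_i\ge\epsilon$.

(a) If $A\le-A_*$, then $T_*<1$ and $L_0(T_*)=0$.

(b) If $A\ge A_*$, then $L_0>0$ and $f<\delta$ on $(0,\min(T_*,1)]$.
\end{lemma}

\begin{proof}
For $t=O(|A|^{-1/2})$, both $f$ and $h_0$ are much smaller than $\epsilon$. So $\Delta\ln h_i>0$ and $h_i>h_0$ for $i\ge1$, and these factors do not stop the solution on this scale. In units of $|A|^{-1/2}$ the solution converges to (\ref{nut}), with $k=k_0$, $A=\pm1$ and $N$ replaced by $0$.

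For $A=-1$, $\beta_0'$ changes sign at $x=\frac12$, where $\alpha$ is finite and positive. This proves (a).

For $A=1$, $\alpha$ is bounded. So for any $\eta>0$ and all large $A$, the solution is expanding up to a time $t_1=O(A^{-1/2})$ at which $f(t_1)\le\eta t_1$. For $t_1\le t\le\min(T_*,1)$, Lemma \ref{basic}(e) gives $Y\le Cf^2/t^4$. Integrating (\ref{ev}) from $t_1$, we find
\[
L(t)\le\frac{Ct_1}{t^2}+Nt+\frac{Cf(t)^2}{t_1t^2},\qquad\text{so}\qquad \ln\frac{f(t)}{f(t_1)}\le C+C\frac{f(t)^2}{t_1^2}.
\]
If $\eta$ is small, a continuity argument gives $f(t)\le C\eta t_1$. Then $2y_0^2h_0^2\le C\eta^2<\mu$, so $VL_0$ increases. This proves (b).
\end{proof}

\subsection{Small $b_i$}

Fix $i\ge1$, and put $\rho=\ln(h_i^2/h_0^2)$ and $\zeta=f^2/h_0^2$. By (\ref{ev}),
\begin{equation}\label{rho}
\Delta\rho=\frac{1-e^{-\rho}}{h_0^2}\Bigl[\zeta(1+e^{-\rho})-2\mu\Bigr].
\end{equation}

\begin{lemma}\label{wall}
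Consider solutions which are expanding up to $T'\ge1$, with $\rho>0$ on $(0,T')$, and with $y_0$ obeying (\ref{dec}) with fixed constants. For every $\delta>0$ there is $\epsilon_0>0$ such that $b_i<\epsilon_0$ implies $\rho\le\delta$ on $[\delta,T']$.
\end{lemma}

\begin{proof}
\emph{An upper bound for $\zeta$.} We have $\zeta(0)=2\mu/(k_0+1)\le\mu$. The function $\phi=\ln(\zeta/\zeta(0))$ vanishes at $t=0$ and satisfies
\[
\Delta\phi=2\bigl(Y+2y_0^2-\mu/h_0^2\bigr)\ge2\mu(e^\phi-1)/h_0^2 .
\]
So if $\phi(s)>0$, then $\phi$ increases from $s$ onwards, and $\Delta\phi\ge c\phi(s)/t^2$ for $s\le t\le1$. For $s\le\frac14$, Lemma \ref{basic}(a) then gives $\dot\phi\ge c\phi(s)/s$ on $[2s,4s]$. Hence $\phi(4s)\ge(1+c)\phi(s)$. Since $\phi\le C$ on $(0,1]$ by Lemma \ref{basic}(e), iteration gives $\phi(s)\le Cs^\gamma$. For $t\le1$ we conclude that $\zeta\le\mu+Ct^\gamma$, and
\begin{equation}\label{rho2}
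\Delta\rho\le\frac{1-e^{-\rho}}{h_0^2}\Bigl[-\mu(1-e^{-\rho})+Ct^\gamma\Bigr].
\end{equation}

\emph{$\rho$ becomes small.} Fix $\eta>0$. Near $t=0$ we have $\rho\to\infty$ and $V\dot\rho\to0$, so $\dot\rho=I[\Delta\rho]$. Suppose $\rho\ge\eta$ on $(0,t]$, with $t$ below a threshold depending only on $\eta$. Then (\ref{rho2}) gives $\Delta\rho\le-c(\eta)/t^2$ there, and so $\dot\rho\le-c(\eta)/t$. By Lemma \ref{basic}(d),(e), $\rho\le C$ at $t=b_i$. So for small $b_i$ there is a time $t_2\le C(\eta)b_i$ with $\rho(t_2)\le\eta$.

\emph{$\rho$ stays small.} By (\ref{rho}) and (\ref{rho2}), $\Delta\rho\le q\min(1,\rho)$, where $q=Ct^\gamma/h_0^2$ for $t\le1$ and $q=8y_0^2$ for $t>1$. Let $\rho^*(t)$ be the maximum of $\rho$ on $[t_2,t]$. Splitting the integral $I[\Delta\rho]$ at $t_2$ gives
\[
\dot\rho(t)\le Ct_2^{\gamma-1}\frac{V(t_2)}{V(t)}+\rho^*(t)\,I[q](t).
\]
By Lemma \ref{basic}(a),(e), $\int_{t_2}^{T'}V(t_2)/V(t)\,dt\le Ct_2$. Also $I[q]\le Ct^{\gamma-1}$ for $t\le1$ and $I[q]\le Ce^{-\gamma t}$ for $t\ge1$, so $\int I[q]\,dt\le C$. Gronwall's inequality yields $\rho^*(T')\le C(\eta+t_2^\gamma)$, with $C$ independent of $\eta$. Choose $\eta$ small, and then $\epsilon_0$.
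\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $(A,b)$ range over $[-A_*,A_*]\times[\epsilon,R]^m$. The constants $R$ and $\epsilon$ will depend on the $a_i$, and $A_*$ is chosen afterwards. None depends on $T$. Put
\[
\Psi_0=u_0(T_*)-a_0,\qquad\Psi_i=u_i(T_*)-u_0(T_*)-(a_i-a_0)\quad(i\ge1),
\]
and take a point satisfying (\ref{br}). Let $J=\{j\ge1:b_j=R\}$.

If $L_0(T_*)=0$, then $\Psi_0<0$, so $A=A_*$. If $L_i=0$ or $h_i=h_0$ at $T_*$ for some $i\ge1$, then $u_i\le u_0$ there. Since $a_i>a_0$, this gives $\Psi_i<0$, so $i\in J$.

\emph{The solution passes $t=1$.} By Lemma \ref{extreme}(a), $A\ne-A_*$, so $\Psi_0\le0$. By Lemma \ref{extreme}(b), the factor $\B_0$ does not stop the solution at a time $t\le1$. Neither does a factor in $J$ when $R$ is large, because $f,h_0\le C$ for $t\le1$. So $T_*>1$.

\emph{The parameter $A$ is interior.} We have $h_i(\frac12)\ge c$ for all $i$. Apply Lemma \ref{far}(c) to the set of all factors, with $M=c/f(1)$. It gives a constant $c_1>0$, depending on $a_0$, such that $f(1)<c_1$ would imply $u_0(T_*)>a_0$. Hence $f(1)\ge c_1$. Lemma \ref{extreme}(b) with $\delta=c_1$ shows that $A\ne A_*$. Therefore $u_0(T_*)=a_0$.

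\emph{No $b_j$ equals $R$.} Outside $J$ we now have $u_i(T_*)\ge a_i$. Lemma \ref{far}(a),(c) gives $u_j(T_*)\ge cR>a_j$ for $j\in J$. Then $\Psi_j>0$, contradicting (\ref{br}). So $J$ is empty, $T_*=T$, and $u_i(T)\ge a_i$ for every $i$.

\emph{No $b_i$ equals $\epsilon$.} Lemma \ref{far}(a),(b) applies to all factors, with constants independent of $\epsilon$ and $A_*$. For large $T$ it gives
\[
\rho(T)=2\ln\frac{u_i(T)}{u_0(T)}+O(e^{-\gamma T})\ge\ln\frac{a_i}{a_0}>0 .
\]
By Lemma \ref{wall}, $b_i\ge\epsilon_0$ for some $\epsilon_0>0$ independent of $\epsilon$ and $A_*$. We take $\epsilon<\epsilon_0$. Then $\Psi=0$, and Lemma \ref{limit} completes the proof. \qed

\medskip
The resulting solution has $L_i>0$, and $h_i>h_0$ for $i\ge1$, at all $t>0$. Indeed the weak inequalities survive the limit $T\to\infty$, and the proof of Lemma \ref{stop} excludes equality. The constants $c_1$ and $R$, and those in Lemma \ref{far}, stay uniform as $a_i$ decreases to $a_0$.

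\section{Global structure: resolving the singularity}

We now prove Theorem \ref{T3}. There are two factors, $b=b_1$, and $a^2=1/(4\mu n^2)$.

\subsection{Every NUT is a limit}

Define $A$ by
\begin{equation}\label{choice}
k_0A+k_1\frac N{2\mu}=ka^2 .
\end{equation}
We show that the partial NUTs with parameters $(A,b)$ converge to the NUT as $b\to0$.

By (\ref{ray}) we may write $e_0=d_1e$ and $e_1=-d_0e$. Put $Z=\beta_0'A_1-\beta_1'A_0$ and $\bar A=(d_0A_0+d_1A_1)/d$. The first equation in (\ref{xeq}) reads
\[
\alpha\beta_ie_i=N\beta_i+\mu+\alpha A_i-\tfrac12K\beta_i'.
\]
Differentiating this for $i=0$ and using the equation for $K'$ gives the first formula below. The other two follow from $A_i'=\beta_i'e_i$ and $\beta_i''=2A_i+2\beta_ie_i$:
\[
(\alpha^2ve)'=\frac{\alpha^2vZ}{2\beta_0\beta_1},\qquad Z'=-\Theta e,\qquad\bar A'=\frac{d_0d_1}d(\beta_0'-\beta_1')e .
\]
Here $\Theta=d\,\beta_0'\beta_1'-2d_1\beta_0A_1-2d_0\beta_1A_0$. Let $E=Z^2+2d\,\beta_0\beta_1e^2$. While the solution is expanding, $\alpha^2v/(\beta_0\beta_1)$ and $\beta_0\beta_1$ increase, so
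\[
E'=2Ze(d-\Theta)+2d\,\beta_0\beta_1e^2\Bigl(\ln\frac{\beta_0\beta_1}{\alpha^4v^2}\Bigr)'\le2|Ze|\,|d-\Theta| .
\]

At $x=0$ we have $A_0=A$ and $A_1=N/(2\mu)+O(b^2)$. So $E(0)=Z(0)^2$ is bounded, and $\bar A(0)=a^2+O(b^2)$ by (\ref{choice}). Fix $M>|\bar A(0)|+2|Z(0)|+1$ for all small $b$; the constants in this subsection may depend on $M$. Suppose that $|A_i|\le M$ on $[0,x]$, where $x,b^2\le x_0$ and $x_0$ is small. Then $\beta_i'=\sqrt{1+4A_i\beta_i}=1+O(\beta_i)$. So $\beta_0$ is comparable to $x$, $\beta_1$ is comparable to $x+b^2$, and $|d-\Theta|\le C(x+b^2)$. It follows that
\[
E'\le C\sqrt{1+b^2/x}\;E,\qquad|\bar A'|\le C\sqrt{1+b^2/x}\;\sqrt E .
\]
The integral of $\sqrt{1+b^2/x}$ from $0$ is at most $x+2b\sqrt x$, and $A_1-A_0=Z+O(x+b^2)$. For small $x_0$ these estimates give $|A_i|<M$. So the bound holds on all of $[0,x_0]$, uniformly in $b$. Lemma \ref{basic}(b) gives $\alpha\le C\beta_0$. Hence $K=2\mu+O(x)$, and $\alpha=v^{-1}\int_0^xKv$ is comparable to $x$.

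As $b\to0$, a subsequence therefore converges on $(0,x_0]$ to a solution with
\[
\beta_i'=1+O(x),\quad \beta_i=x+O(x^2),\quad\alpha=\frac{2\mu x}{k+1}+O(x^2),\quad\bar A=a^2+O(x).
\]
For this limit, (\ref{rho}) can be read as a linear equation,
\[
x^2\rho''+\bigl(k+1+O(x)\bigr)x\rho'+\bigl(k-1+O(x)\bigr)\rho=0 .
\]
Its indicial roots are $-1$ and $1-k$, both negative. So $(\rho,x\rho')$ is unbounded as $x\to0$ for every nonzero solution. Here it is bounded, so $\rho\equiv0$. The limit is thus (\ref{nut}) with $A=a^2$, which is the NUT. By continuous dependence, the whole family converges on compact subsets of $\{t>0\}$.

It remains to control infinity. Given a small $\delta>0$, choose $t_3\geq1$ so that the NUT has $1/f$, $|r_i-a|$ and $|L_i-L|$ less than $\delta$ at $t_3$. For small $b$ the partial NUT does too, and it is expanding up to $t_3$. As long as $r_i\ge a/2$ for both factors, $y_i+1/h_i\le C\delta e^{-c(t-t_3)}$. So the solution keeps expanding, and (\ref{ratio}) gives $|(\ln r_i)\dot{}\,|\le C\delta e^{-\gamma(t-t_3)}$. Hence $r_i$ stays within $C\delta$ of $a$ for all time. By Lemma \ref{far}(b) and the proof of Lemma \ref{limit}, the solution fills a metric (\ref{bdy}) with $|a_i-a|\le C\delta$. This proves (i). \qed

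\subsection{Filling the same boundary}

Take the solutions of Theorem \ref{T2} with $a_0=a$ and $a_1\downarrow a$. They have $b\le R$ and $f(1)\ge c_1$, and they obey Lemma \ref{far} uniformly. If $b$ stays away from zero along a subsequence, then $A$ is bounded by Lemma \ref{extreme}. The limiting parameters then give a partial NUT filling the boundary with $a_0=a_1=a$, as required.

Suppose instead that $b\to0$. By Lemma \ref{basic}, a subsequence converges on compact subsets of $(0,\infty)$; here $f(t)\ge f(1)V(t)/V(1)\ge ct^N$ for $t\le1$. By Lemma \ref{wall} the limit has $h_0=h_1=h$. Its $f$ and $h$ vanish at $t=0$, and $h'\to a$ at infinity, so it is the NUT (\ref{nut}).

Along the sequence, (\ref{rho}) has the form $\Delta\rho+W\rho=0$ with $\rho>0$. A positive solution implies $\int V(\dot\psi^2-W\psi^2)\,dt\ge0$ for every $\psi\in C_c^\infty(0,\infty)$. Since $\rho\to0$, the NUT satisfies
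\begin{equation}\label{hardy}
\int V\dot\psi^2\,dt\ \ge\ \int V\,\frac{2(\mu-\zeta)}{h^2}\,\psi^2\,dt\qquad\text{for all such }\psi .
\end{equation}

We show that (\ref{hardy}) fails for small $n$. In units of $1/a$, as $n\to0$ the NUT tends to (\ref{nut}) with $A=1$ and $N$ replaced by $0$. In this Ricci flat space, as $t\to\infty$,
\[
f^2\to\frac\mu{d-1},\qquad\frac{h^2}{t^2}\to\frac\mu{d-1},\qquad\frac V{t^d}\to{\rm const},\qquad t^2\,\frac{2(\mu-\zeta)}{h^2}\to2(d-1).
\]
The best constant in Hardy's inequality $\int t^d\dot\psi^2\ge C_H\int t^{d-2}\psi^2$ is $C_H=(d-1)^2/4$. This is less than $2(d-1)$ when $d<9$. So for $k\le4$ some test function supported at large $t$ violates (\ref{hardy}) in the Ricci flat limit. It then violates (\ref{hardy}) for all $n$ below some $n_*>0$. For these $n$ the case $b\to0$ cannot occur, which proves (ii). \qed

\subsection{Six, eight and ten dimensions}

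For $\B=S^2\times S^2$ and $\mu=2$, the boundary is $T^{1,1}$ and the partial NUTs live on the two small resolutions of the conifold. One resolution fills every boundary with $a_0<a_1$, and the other fills every boundary with $a_1<a_0$. The singular NUTs of \cite{AC} lie over the wall $a_0=a_1$, and each is a limit of smooth solutions on either resolution. For $n<n_*$ both resolutions also fill the boundary on the wall.

Theorems \ref{T2} and \ref{T3} likewise give smooth solutions for $(S^2)^3$ and $(S^2)^4$ with $\mu=2$, and for $\CP^2\times\CP^2$ with $\mu=3$. Whenever one factor is strictly the smallest, the filling is smooth. These vector bundles have $c_1=\sum_{i\ge1}(\mu-k_0-1)[\omega_i]/2\pi=0$, so they are spin.

For the other bases of \cite{AC}, $S^2\times\CP^2$ and $S^2\times S^2\times\CP^2$, the same theorems give orbifolds with transverse singularity $\mathbb C^{k_0+1}/\mathbb Z_q$, where $q=(k_0+1)/\mu$. Over all six bases, Theorem \ref{T1} fills every boundary smoothly on each bundle with $\mu<1$.

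\section{Conclusion: What remains open}

Awad and Chamblin suggested that a product base forces a singular bulk phase. On $T^{1,1}$ and its relatives we have found that a smooth Einstein interior is available for an open dense set of the boundaries (\ref{bdy}), and that the singular NUT is always a limit of smooth interiors.

The new metrics are not given in closed form. We have not proved uniqueness, compared actions or computed $n_*$. We also leave open whether boundaries with exactly equal $a_i$ and large $n$ have a smooth filling, and whether the hypothesis of Theorem \ref{T1} is necessary when there are several factors.

\end{document}
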